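\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Rees products, Coxeter complexes and gamma-positivity]
{Rees products, Coxeter complexes and equivariant gamma-positivity}
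\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis computed the representation on the top homology of the Rees product of a Cohen--Macaulay poset with a complete tree, and deduced that the Coxeter complexes of types $A$ and $B$ are equivariantly gamma-positive. Both results are extended here. The tree is replaced by any ranked poset with a minimum element, on which the group may also act, and all rank selections are determined. When the second factor has Cohen--Macaulay lower intervals, the homology modules are found in all degrees, for any graded first factor. Equivariant gamma-positivity is then proved for the Coxeter complex of every finite Coxeter group, which settles a conjecture of Athanasiadis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bj\"orner and Welker~\cite{BW05} modeled the Rees product $P\ast Q$ of two posets on the Rees algebra of an ideal (definitions are recalled in Section~\ref{sec:pre}). When $Q$ is a chain or, more generally, the complete $t$-ary tree $T_{t,n}$ of height $n$, the homology of this product is closely tied to Eulerian polynomials. Shareshian and Wachs~\cite{SW09} discovered this for Boolean and subspace lattices. Linusson, Shareshian and Wachs~\cite{LSW12} constructed lexicographic shellings for a wide class of Rees products and derived $\gamma$-expansions of the Betti numbers for $Q=T_{t,n}$. Athanasiadis~\cite{Ath20} lifted these expansions to group representations. The present paper extends his theorem to arbitrary second factors, and its application to Coxeter complexes to arbitrary type.

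We need some notation. Let $P$ be a finite bounded graded poset of rank $n+1\ge 2$. Let $Q$ be a finite poset with minimum element $\hat0$ which is \emph{ranked}, meaning that all intervals $[\hat0,q]$ are graded. A finite group $G$ acts on both posets by automorphisms and $\kk$ is a field. A superscript or subscript minus sign indicates removal of the maximum or minimum element, respectively, and a bar indicates removal of both. We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. The two Rees products of~\cite{Ath20} are treated together: the bounded poset $R$ and the set $\Omega$ are defined by
\begin{equation}\label{eq:cases}
\bar R=(P^-\ast Q)_-,\ \ \Omega=[n],
\qquad\text{or}\qquad
\bar R=\bar P\ast Q,\ \ \Omega=[2,n].
\end{equation}

Following Stanley~\cite{Sta82}, let $\alpha_P(S)$ be the permutation representation over $\kk$ on the chains of $P$ with rank set $S\subseteq[n]$, and let
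\[ \beta_P(S)=\sum_{T\subseteq S}(-1)^{|S\sm T|}\,\alpha_P(T). \]
The same notation applies to other posets. Such equalities are understood in the Grothendieck ring of $\kk G$-modules, while $\cong_G$ denotes an isomorphism of actual modules. Let $\bar P_S$ be the subposet of elements with rank in $S$. For Cohen--Macaulay $P$, the class of $\wH_{|S|-1}(\bar P_S;\kk)$ is $\beta_P(S)$.

Call a set of integers \emph{stable} if no two of its elements are consecutive. For $Q=T_{t,n}$, with trivial action, \cite[Theorem~1.1]{Ath20} can be written as
\begin{equation}\label{eq:ath}
\beta_R([n])=\sum_{C\subseteq\Omega\ \mathrm{stable}}
\beta_P([n]\sm C)\ t^{|C|}(1+t)^{|\Omega|-2|C|+\delta(C)},
\end{equation}
where $\delta(C)=1$ if $n\in C$ and $\delta(C)=0$ otherwise.

Our generalization has three ingredients. First, for $k\ge1$ and $B\subseteq[k-1]$, set
\[ \beta^k_Q(B)=\sum_{C\subseteq B}(-1)^{|B\sm C|}\,\alpha_Q(C\cup\{k\}), \]
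and let $\beta_Q^0(\varnothing)$ be the trivial representation. If the intervals $[\hat0,q]$ are Cohen--Macaulay over $\kk$ and $k\ge1$, then $\beta_Q^k(B)$ is the class of the module $\bigoplus_q\wH_{|B|-1}((\hat0,q)_B;\kk)$, where $q$ ranges over the elements of rank $k$. We then use the same symbol for this module. Second, for $U=\{u_1<\dots<u_k\}\subseteq[n]$ and $B\subseteq[k-1]$, set
\[ D(U)=\{u\in U: u+1\notin U\},\qquad D(U,B)=D(U)\cup\{u_b:b\in B\}. \]
Third, for $D\subseteq S\subseteq[n]$, consider the $G$-module
\[ L_j(D,S)=\bigoplus_c\wH_{j-|D|}(\lk_S(c);\kk). \]
Here $c$ ranges over the chains of $P$ with rank set $D$, and $\lk_S(c)$ is the link of $c$ in the order complex of $\bar P_S$.

\begin{theorem}\label{thm:main}
Let $R$ and $\Omega$ be as in \eqref{eq:cases} and let $S\subseteq[n]$. In the sums below, $U\subseteq\Omega$, $B\subseteq[|U|-1]$ and $A\subseteq[n]$.
\begin{itemize}
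\item[(a)] For all $P$ and $Q$,
\begin{equation}\label{eq:maina}
\beta_R(S)=\sum_{\substack{A,\,U,\,B\\ A\cup D(U,B)=S}}
\beta_P(A)\otimes\beta_Q^{|U|}(B).
\end{equation}
\item[(b)] Suppose that the intervals $[\hat0,q]$ of $Q$ are Cohen--Macaulay over $\kk$ and that the order of the image of $G$ in $\operatorname{Aut}(Q)$ is invertible in $\kk$. Then, for all $P$ and all $j$,
\begin{equation}\label{eq:mainb}
\wH_j(\bar R_S;\kk)\ \cong_G
\bigoplus_{\substack{U,\,B\\ D(U,B)\subseteq S}}
L_j(D(U,B),S)\otimes\beta_Q^{|U|}(B).
\end{equation}
\item[(c)] If $P$ and the intervals $[\hat0,q]$ are Cohen--Macaulay over $\kk$, then $\bar R_S$ has reduced homology only in degree $|S|-1$, and \eqref{eq:maina} expresses its class as a sum of non-virtual representations.
\end{itemize}
\end{theorem}

Equation~\eqref{eq:ath} is the case $Q=T_{t,n}$, $S=[n]$ of part~(a). For a product of trees, the $\gamma$-expansion becomes a positive expansion in elementary symmetric polynomials (Corollary~\ref{cor:product}). Part~(b) says more than~\eqref{eq:ath} even for one tree, since it determines each homology module, over any field, without assuming that $P$ is Cohen--Macaulay.

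Among related later results, Li and Sundaram~\cite{LS24} studied the rank-selected homology of Segre powers of Boolean and subspace lattices. Expansions resembling~\eqref{eq:ath} were found by Liao~\cite{Li24} for Chow rings of matroids, equivariantly, and by Caiolo, Ferroni and Hoster~\cite{CFH26} for dual Chow polynomials of posets.

Our second result concerns a finite Coxeter group $W$ of rank $n$. Let $\eE_W(t)$ be the graded character of $W$ on the face ring of its Coxeter complex, modulo the linear forms given by the reflection representation. For a Weyl group, this is the graded character on the even cohomology of the associated toric variety. In all cases, its graded dimension is the $W$-Eulerian polynomial. When $P^-$ is the Boolean lattice of rank $n$ and $\Omega=[n]$, the left-hand side of~\eqref{eq:ath} is $t\,\eE_{\mathfrak S_n}(t)$, twisted by the sign character~\cite{SW09}. The positivity expressed by that case of~\eqref{eq:ath} holds in every type.

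\begin{theorem}\label{thm:cox}
For every finite Coxeter group $W$ of rank $n$, there are non-virtual complex $W$-representations $\gamma_{W,k}$ such that
\begin{equation}\label{eq:gal}
\eE_W(t)=\sum_{k=0}^{\lfloor n/2\rfloor}\gamma_{W,k}\ t^k(1+t)^{n-2k}.
\end{equation}
\end{theorem}

In the terminology of Shareshian and Wachs~\cite{SW20}, every finite Coxeter complex exhibits the equivariant Gal phenomenon. Athanasiadis conjectured this for crystallographic $W$ in \cite[Section~5]{Ath18}; see also \cite[Section~6]{Ath20}. It was proved for type $A$ in~\cite{SW20}, using an identity of Gessel, and for type $B$ in~\cite{Ath20}. To our knowledge, types $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$ had not been settled. The corresponding statement about dimensions was known through the classification~\cite{Ste08}.

The proof of Theorem~\ref{thm:cox} is independent of Theorem~\ref{thm:main}. It treats all Weyl groups at once and gives a positive formula for the multiplicities in $\gamma_{W,k}$ (Theorem~\ref{thm:walks}). It depends on Lusztig's theory of cells and unipotent characters, parts of which were established case by case.

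\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:pre} states the known results that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and specialized to trees and their products in Section~\ref{sec:trees}. Section~\ref{sec:cox} proves Theorem~\ref{thm:cox}. Section~\ref{sec:B} gives a tableau rule for $\gamma_{W,k}$ in type $B$, as asked in \cite[Remark~6.2]{Ath20}.

\section{Preliminaries}
\label{sec:pre}

This section fixes conventions and collects background. We refer to \cite{Sta82,StaCCA} for group actions on posets and face rings, and to \cite{GP00,Lu03} for Hecke algebras. Only the first paragraph is needed for Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Rees products.}
All rank functions are denoted by $\rho$. The Rees product of ranked posets $P$ and $Q$ consists of the pairs $(p,q)$ with $\rho(q)\le\rho(p)$. One has $(p,q)\le(p',q')$ when $p\le p'$, $q\le q'$ and $\rho(q')-\rho(q)\le\rho(p')-\rho(p)$. A group acting on both factors acts diagonally on the product. In forming $\bar P\ast Q$, the atoms of $P$ are given rank zero. In all other contexts, an element $p\in\bar P$ keeps the rank it has in $P$, and this is also the rank of $(p,q)$ in $R$.

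\medskip
\noindent\textbf{Coxeter complexes.}
Let $s_1,\dots,s_n$ be the simple reflections of $W$, let $\ell$ be its length function and let $V$ be its reflection representation. For $J\subseteq[n]$, let $W_J$ be the parabolic subgroup generated by $\{s_i:i\in J\}$ and let $V_J$ be the reflection representation of $W_J$. We identify complex representations with their characters.

The reflecting hyperplanes triangulate the unit sphere of $V$, and the result is the Coxeter complex $\Delta$. The forms $\sum_u\langle\lambda,u\rangle x_u$, where $\lambda\in V$ and $u$ ranges over the vertices, span a copy of $V$ in the face ring $\CC[\Delta]$. By definition, $\eE_W(t)$ is the graded character of the quotient by these forms. The following is known~\cite{Pro90,Ste94}; we include a proof which applies to noncrystallographic groups as well.

\begin{lemma}\label{lem:procesi}
We have $\eE_W(t)=t^n\eE_W(1/t)$ and
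\begin{equation}\label{eq:procesi}
\eE_W(t)=\sum_{J\subseteq[n]}\ \sum_{i=0}^{|J|}
(-1)^i\,t^{|J|-i}\,\Ind_{W_J}^W\Lambda^iV_J .
\end{equation}
\end{lemma}

\begin{proof}
The ring $\CC[\Delta]$ is free over the symmetric algebra of $V$. Hence the value of $\eE_W(t)$ at $w$ is $\det(1-tw\,|\,V)$ times the graded trace of $w$ on $\CC[\Delta]$.

A face fixed by $w$ is fixed pointwise, and these faces form a triangulation $\Delta^w$ of the unit sphere of the fixed space $V^w$. Counting fixed monomials, we find that the value at $w$ is the $h$-polynomial of $\Delta^w$ times $\det(1-tw\,|\,V/V^w)$. The first factor is palindromic of degree $\dim V^w$, by the Dehn--Sommerville relations. The second is a product of terms $1+t$ and $1-2t\cos\theta+t^2$, of total degree $n-\dim V^w$. This proves the symmetry.

The faces in the orbit $W/W_J$ have $n-|J|$ vertices, so $\CC[\Delta]$ has graded character $\sum_J(t/(1-t))^{n-|J|}\Ind_{W_J}^W1$. For $w\in W_J$ we have $\det(1-tw\,|\,V)=(1-t)^{n-|J|}\det(1-tw\,|\,V_J)$. Thus $\eE_W(t)=\sum_{J,i}(-1)^it^{n-|J|+i}\Ind_{W_J}^W\Lambda^iV_J$, and the symmetry gives~\eqref{eq:procesi}.
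\end{proof}

In particular, \eqref{eq:gal} holds for unique virtual characters $\gamma_{W,k}$.

\medskip
\noindent\textbf{Hecke algebras.}
For the rest of this section, $W$ is a Weyl group. Its Hecke algebra $\hH$ over $\QQ[v,v^{-1}]$ has a basis $\{T_w\}$, with $(T_s-v^2)(T_s+1)=0$ for simple reflections $s$. Each irreducible character $\chi$ of $W$ is the specialization at $v=1$ of an irreducible character $\chi_v$ of $\QQ(v)\otimes\hH$, and multiplicities in parabolic restrictions are the same for $\chi$ and $\chi_v$. Let $\{b_w\}$ be the Kazhdan--Lusztig basis for which $b_s=v^{-1}(1+T_s)$. We use square brackets to extract coefficients.

\begin{itemize}
\item[(H1)] \cite{KL79,KL80} If $sy<y$, then $b_sb_y=(v+v^{-1})b_y$. Otherwise, $b_sb_y=\sum_{z:\,sz<z}\mu(y,z)\,b_z$, where $\mu(y,z)\in\NN$ vanishes unless $\ell(y)-\ell(z)$ is odd.

\item[(H2)] \cite{Lu87}, \cite[Chapters~18 and~20]{Lu03} Let $a:W\to\NN$ be Lusztig's $a$-function and let $\dD$ be the set of distinguished involutions. Then $a(d)\equiv\ell(d)\pmod2$ for $d\in\dD$. The rule
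\[ j_xj_y=\sum_z\big([v^{a(z)}][b_z]\,b_xb_y\big)\,j_z \]
defines an associative $\QQ$-algebra $\jJ$, with basis $\{j_z:z\in W\}$ and identity $\sum_{d\in\dD}j_d$. It is the direct sum of the ideals $\jJ_m$ spanned by the $j_z$ with $a(z)=m$. The map $\phi:\hH\to\jJ[v,v^{-1}]$ given by
\[ \phi(y)=\sum_{\substack{d\in\dD,\ z\in W\\ a(d)=a(z)}}\big([b_z]\,yb_d\big)\,j_z \]
is an algebra homomorphism. Each $\chi_v$ equals $\chi_\infty\circ\phi$ for an irreducible character $\chi_\infty$ of $\jJ$.

\item[(H3)] \cite[Section~9.2]{GP00} Let $W$ be irreducible, with Coxeter number $h$, and let $c$ be the product of $s_1,\dots,s_n$ in any order. Set $\kappa(\chi)=\sum_r(1+\chi(r)/\chi(1))$, where $r$ ranges over the $nh/2$ reflections of $W$. Then
\[ \chi_v(T_c)=\chi(c)\,v^{2\kappa(\chi)/h}. \]
(The element $T_c^h=T_{w_0}^2$ is central and acts by $v^{2\kappa(\chi)}$.)
\end{itemize}

\medskip
\noindent\textbf{Unipotent characters.}
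Fix a split reductive group with Weyl group $W$ over a finite field. For $w\in W$, let $X_w$ be the Deligne--Lusztig variety and let $R_w$ be the virtual character of the finite reductive group on its cohomology~\cite{DL76}. For an irreducible character $\psi$ of $W$, let $\pi_\psi$ be the corresponding unipotent character of the principal series. Define
\[ f(\psi,\chi)=\frac1{|W|}\sum_{w\in W}\chi(w)\,\langle\pi_\psi,R_w\rangle,
\qquad \tau_\psi=\sum_\chi f(\psi,\chi)\,\chi_v . \]
The linear map $f:\chi\mapsto\sum_\psi f(\psi,\chi)\,\psi$ is Lusztig's \emph{truncated Fourier transform}. It depends only on the Coxeter system.

\begin{itemize}
\item[(U1)] \cite[Theorem~3.8]{Lu84} For $z\in W$, with $I\!H$ denoting intersection cohomology,
\[ \tau_\psi(b_z)=\sum_i(-1)^i\,
\langle\pi_\psi,I\!H^i(\overline{X}_z)\rangle\ v^{\,i-\ell(z)}. \]

\item[(U2)] \cite[6.17]{Lu84} The characters $\chi$ with $f(\psi,\chi)\ne0$ belong to a single two-sided cell. In particular, there is an integer $a_\psi$ such that, for all these $\chi$, the character $\chi_\infty$ vanishes on $\jJ_m$ for $m\ne a_\psi$.

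\item[(U3)] \cite{Lu76,Lu84} Let $W$ and $c$ be as in (H3). If $f(\psi,\chi)\ne0$, then $\psi$ and $\chi$ lie in the same family, and hence $\kappa(\psi)=\kappa(\chi)$. The number $\sum_\chi f(\psi,\chi)\chi(c)=\langle\pi_\psi,R_c\rangle$ equals $(-1)^i$ if $\psi=\Lambda^iV$, and equals zero if $\psi$ is not an exterior power of $V$.

\item[(U4)] The map $f$ is multiplicative for direct products of Weyl groups and commutes with $\Ind_{W_J}^W$. The latter expresses the compatibility of Harish-Chandra induction with the characters $R_w$ and with projection onto the principal series.
\end{itemize}
Statements (U1) and (U2) can be found together in \cite[1.3]{Lu15}. For (U3) and (U4), see also Michel~\cite{Mi16,Mi22}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

This section starts from the observation of Bj\"orner and Welker \cite[Section~3]{BW05} that a Rees product is a Segre product. Give $(q,m)\in Q\times\NN$ the rank $\rho(q)+m$. Let $X$ be the subposet of elements with rank in $[n]$, subject to $m\ge1$ in the second case of~\eqref{eq:cases}. The map $(p,q)\mapsto(p,(q,\rho(p)-\rho(q)))$ identifies a chain of $\bar R$ having rank set $T$ with a pair of chains, one in $\bar P$ and one in $X$, both having rank set $T$. This identification is $G$-equivariant.

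Let $T=\{i_1<\dots<i_r\}$ and $i_0=0$. A chain $x$ of $X$ with rank set $T$ is the same as a multichain $\hat0=q_0\le q_1\le\dots\le q_r$ in $Q$ such that
\[ g_l:=\rho(q_l)-\rho(q_{l-1})\ \le\ i_l-i_{l-1}\qquad(1\le l\le r), \]
with strict inequality for $l=1$ in the second case of~\eqref{eq:cases}. We define the \emph{type} of $x$ as
\[ U(x)=\bigcup_{l=1}^r\,[\,i_l-g_l+1,\ i_l\,]. \]
For subsets of $[n]$, write $U\preceq U'$ if $|U\cap[i]|\le|U'\cap[i]|$ for all $i$. This is a partial order.

\begin{lemma}\label{lem:type}
Let $T\subseteq[n]$ and $U=\{u_1<\dots<u_k\}\subseteq[n]$.
\begin{itemize}
\item[(i)] If $X$ has a chain with rank set $T$ and type $U$, then $U\subseteq\Omega$ and $D(U)\subseteq T$. Whenever these two inclusions hold, $x\mapsto\{q_1,\dots,q_r\}\sm\{\hat0\}$ is an equivariant bijection from such chains to the chains of $Q$ with rank set $\{b:u_b\in T\}$.
\item[(ii)] If $x$ has rank set $T$ and is a subchain of $x'$, then $U(x)\preceq U(x')$. Equality holds if $D(U(x'))\subseteq T$.
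\end{itemize}
\end{lemma}

\begin{proof}
The inclusion $D(U)\subseteq T$ means that $U\subseteq[i_r]$ and that $U$ meets each interval $[i_{l-1}+1,i_l]$ in a final segment, possibly empty. Such a set is determined by the numbers $|U\cap[i_l]|$, and it is the $\preceq$-least subset of $[n]$ with these numbers. The type of $x$ is the set of this kind with $|U\cap[i_l]|=\rho(q_l)$ for all $l$. If $x\subseteq x'$, then $U(x')$ satisfies the same equations, and (ii) follows.

For (i), note that $g_1<i_1$ is equivalent to $1\notin U$. Thus, given the two inclusions, the chains of type $U$ correspond to all multichains of $Q$ with $\rho(q_l)=|U\cap[i_l]|$. This sequence of ranks increases at $l$ exactly when $i_l\in U$, and its value is $b$ when $i_l=u_b$. Deleting repetitions and $\hat0$ therefore gives the stated bijection.
\end{proof}

To compute homology we must also keep track of inclusions of chains. A \emph{system} $M$ on $[n]$ is a functor from the poset of subsets of $[n]$ to finite dimensional $\kk G$-modules. For $S\subseteq[n]$, it has a cochain complex with terms
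\[ C^j(M,S)=\bigoplus_{T\subseteq S,\ |T|=j+1}M(T), \]
in which the map $M(T)\to M(T\cup\{i\})$ carries the sign $(-1)^{|T\cap[i-1]|}$.

We use two kinds of systems. For a poset $Y$ with ranks in $[n]$, the module $\fF_Y(T)$ has the chains with rank set $T$ as a basis, and $\fF_Y(T)\to\fF_Y(T')$ sends a chain to the sum of the chains containing it. Then $C^\bullet(\fF_Y,S)$ is the reduced cochain complex of $Y_S$. For a $G$-module $N$ and $D\subseteq[n]$, the system $N\langle D\rangle$ takes the value $N$ on the supersets of $D$, with identity maps, and is zero elsewhere.

The next lemma is proved at the end of the section.

\begin{lemma}\label{lem:split}
Under the hypotheses of Theorem~\ref{thm:main}(b), there is an isomorphism of systems
\[ \fF_X\ \cong\ \bigoplus_{U\subseteq\Omega}\ \bigoplus_{B\subseteq[|U|-1]}
\beta_Q^{|U|}(B)\,\langle D(U,B)\rangle , \]
and the modules $\beta_Q^k(B)$ are self-dual.
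\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D(U)\subseteq T$ and $k=|U|$. If $k\ge1$, then $u_k\in D(U)$, so the rank set in Lemma~\ref{lem:type}(i) is $T_U\cup\{k\}$, where
\[ T_U=\{b\in[k-1]:u_b\in T\}. \]
Hence the chains with rank set $T$ and type $U$ afford the representation $\sum_{B\subseteq T_U}\beta_Q^k(B)$. This also holds for $k=0$. The conditions $D(U)\subseteq T$ and $B\subseteq T_U$ together say that $D(U,B)\subseteq T$. Therefore
\[ \alpha_R(T)=\alpha_P(T)\otimes\alpha_X(T)
=\sum_{\substack{A,\,U,\,B\\ A\cup D(U,B)\subseteq T}}
\beta_P(A)\otimes\beta_Q^{|U|}(B), \]
and part (a) follows by inclusion-exclusion.

For part (b), the description of the chains of $\bar R$ gives $\fF_{\bar R}\cong\fF_{\bar P}\otimes\fF_X$, where the tensor product is taken separately for each $T$. By Lemma~\ref{lem:split}, the reduced cochain complex of $\bar R_S$ is thus the direct sum of the complexes
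\[ C^\bullet(\fF_{\bar P}\otimes\kk\langle D\rangle,S)\otimes\beta_Q^{|U|}(B),
\qquad D=D(U,B). \]
The first factor vanishes unless $D\subseteq S$. In that case, it has as a basis the chains of $\bar P_S$ whose rank set $T$ contains $D$. Group them according to their subchain $c$ with rank set $D$, and multiply each by $-1$ to the power $|\{(d,i)\in D\times(T\sm D):d<i\}|$. This identifies the first factor, equivariantly, with the direct sum of the reduced cochain complexes of the $\lk_S(c)$, shifted in degree by $|D|$. Dualizing and taking homology gives~\eqref{eq:mainb}.

If $P$ is Cohen--Macaulay, then so is $\bar P_S$, and hence $L_j(D,S)=0$ for $j\ne|S|-1$. Part (b), applied to the trivial group, gives the vanishing claimed in (c). The Euler characteristic of the chain complex of $\bar R_S$ then shows that its top homology has class $\beta_R(S)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
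We may replace $G$ by its image in $\operatorname{Aut}(Q)$. Then $\kk G$ is semisimple and modules are determined by their classes. Since permutation modules are self-dual, so are the $\beta_Q^k(B)$.

We first apply the standard decomposition of the face ring of a Cohen--Macaulay poset; see \cite{BG81} and \cite[Section~III.4]{StaCCA}. For $k\ge1$, let $M$ be the direct sum of the face rings of the open intervals $(\hat0,q)$ with $\rho(q)=k$, graded by $\NN^{k-1}$ according to rank. For $i\in[k-1]$, let $\theta_i$ act on each summand as the sum of the variables of rank $i$. These operators commute with $G$, and the Cohen--Macaulay hypothesis makes $M$ a free module over $\kk[\theta_1,\dots,\theta_{k-1}]$. Choosing a graded $G$-stable complement $N$ of $\sum_i\theta_iM$, we get $M\cong\kk[\theta_1,\dots,\theta_{k-1}]\otimes N$.

The component of $M$ in the squarefree degree $C\subseteq[k-1]$ is $\bigoplus_q\fF_{(\hat0,q)}(C)$, and for $i\notin C$ the operator $\theta_i$ is the structure map to degree $C\cup\{i\}$. Thus, as systems on $[k-1]$,
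\begin{equation}\label{eq:free}
\bigoplus_{\rho(q)=k}\fF_{(\hat0,q)}\ \cong\bigoplus_{B\subseteq[k-1]}N_B\langle B\rangle .
\end{equation}
By inclusion-exclusion, $N_B\cong_G\beta_Q^k(B)$.

Now fix a linear extension of $\preceq$. By Lemma~\ref{lem:type}(ii), the chains whose type lies in a given final segment of this linear order span a subsystem of $\fF_X$. We obtain a filtration of $\fF_X$ with one quotient $M_U$ for each $U\subseteq\Omega$. The module $M_U(T)$ has as a basis the chains with rank set $T$ and type $U$, so it vanishes unless $D(U)\subseteq T$. For $U=\varnothing$ we have $M_U=\kk\langle\varnothing\rangle$. For $k=|U|\ge1$ and $D(U)\subseteq T$, Lemma~\ref{lem:type}(i) gives
\[ M_U(T)\cong\bigoplus_{\rho(q)=k}\fF_{(\hat0,q)}(T_U). \]
These isomorphisms respect the structure maps. Indeed, if $x'$ has type $U$ and rank set $T'\supseteq T$, then its subchain with rank set $T$ has type $U$ by Lemma~\ref{lem:type}(ii), and the associated chain of $Q$ is obtained from that of $x'$ by selecting the ranks in $T_U\cup\{k\}$. Hence~\eqref{eq:free} yields
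\[ M_U\cong\bigoplus_B\beta_Q^{|U|}(B)\,\langle D(U,B)\rangle . \]

Finally, a morphism from a system $N\langle D\rangle$ to a system $M'$ is the same as a $G$-map $N\to M'(D)$. By semisimplicity, every surjection of systems onto $N\langle D\rangle$, or onto a direct sum of such systems, has a section. The filtration therefore splits.
\end{proof}

\section{Trees and their products}
\label{sec:trees}

This section makes Theorem~\ref{thm:main} explicit in two cases. In both, $G$ acts trivially on $Q$, so the field $\kk$ is arbitrary. For $D=\{d_1<\dots<d_r\}\subseteq[n]$, set
\[ m_D(t)=\prod_{i=1}^r\big(t+t^2+\dots+t^{\,d_i-d_{i-1}-1}\big), \]
where $d_0=-1$ if $\Omega=[n]$, $d_0=0$ if $\Omega=[2,n]$, and an empty sum is zero.

\begin{corollary}\label{cor:tree}
For $Q=T_{t,n}$, every bounded graded $G$-poset $P$ of rank $n+1$ and all $S$ and $j$,
\[ \beta_R(S)=\sum_{A\cup D=S}m_D(t)\,\beta_P(A),\qquad
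\wH_j(\bar R_S;\kk)\cong_G\bigoplus_{D\subseteq S}L_j(D,S)^{\oplus m_D(t)}. \]
\end{corollary}

\begin{proof}
The lower intervals of $Q$ are chains, so $\beta_Q^k(B)$ equals $t^k$ for $B=\varnothing$ and vanishes otherwise. A set $U\subseteq\Omega$ with $D(U)=D$ is specified by the lengths of its maximal runs of consecutive integers. The run ending at $d_i$ can have any length from $1$ to $d_i-d_{i-1}-1$. Thus $m_D(t)$ is the sum of $t^{|U|}$ over these sets.
\end{proof}

For $S=[n]$, the coefficient of $\beta_P([n]\sm C)$ is the sum of $t^{|U|}$ over the sets $U\subseteq\Omega$ with $C\subseteq D(U)$. This condition requires $i\in U$ and $i+1\notin U$ for all $i\in C$. It can be met only if $C$ is a stable subset of $\Omega$, and it then leaves $|\Omega|-2|C|+\delta(C)$ elements of $\Omega$ unconstrained. This recovers~\eqref{eq:ath}.

\begin{example}
In positive characteristic, \eqref{eq:ath} need not come from an isomorphism of modules. Let $n=t=1$ and $\Omega=\{1\}$. Let $G$ be cyclic of prime order $p=\operatorname{char}\kk$, acting regularly on the antichain $\bar P$. Then $\beta_P(\{1\})$ is the augmentation ideal $I$ of $\kk G$, and Corollary~\ref{cor:tree} gives $\wH_0(\bar R;\kk)\cong_GI\oplus\kk G$. The right-hand side of~\eqref{eq:ath} is $I\oplus I\oplus\kk$, which has the same composition factors but no free summand. \qed
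\end{example}

Let $e_k$ denote the $k$th elementary symmetric polynomial.

\begin{corollary}\label{cor:product}
For $Q=T_{t_1,n}\times\dots\times T_{t_r,n}$ and $\Omega=[n]$,
\[ \beta_R([n])=\sum_{A=\{a_1<\dots<a_m\}\subseteq[n]}\beta_P(A)\
e_{n-a_m}(t_1,\dots,t_r)\prod_{i=1}^me_{a_i-a_{i-1}}(1,t_1,\dots,t_r), \]
where $a_0=0$. For $\Omega=[2,n]$, the same formula holds if the sum is restricted to the sets $A$ containing $1$ and the factor with $i=1$ is omitted.
\end{corollary}

\begin{proof}
Given a chain of $Q$ with rank set $C\cup\{k\}$, record each of its steps, starting from $\hat0$, as a weakly increasing word, in which the letter $i$ occurs as often as the rank in the $i$th tree increases. Concatenation produces a word $w\in[r]^k$ with descent set contained in $C$. Each such word arises from $t_{w_1}\cdots t_{w_k}$ chains. Hence $\beta_Q^k(B)$ is the total weight $\sum t_{w_1}\cdots t_{w_k}$ of the words with descent set $B$.

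Place such a word in the positions of $U$, and fill the other positions of $[n+1]$ with the letter $0$, of weight one. The new word has descent set $D(U,B)$. By~\eqref{eq:maina}, the coefficient of $\beta_P(A)$ is thus the total weight of the words in $[0,r]^{n+1}$ which end in $0$ and have a descent at every position of $[n]\sm A$. Cutting after $a_1,\dots,a_m$ leaves independent strictly decreasing blocks, and the formula follows. For $\Omega=[2,n]$ the first letter must be $0$, so that $1\in A$ and the first block has weight one.
\end{proof}

\section{The equivariant Gal phenomenon for Coxeter complexes}
\label{sec:cox}

This section proves Theorem~\ref{thm:cox}, beginning with Weyl groups. We write the multiplicities in $\eE_W(t)$ as traces on the Hecke algebra and then evaluate these traces in the Kazhdan--Lusztig basis.

For symmetric groups, the first step appears in the work of Haiman~\cite{Ha93}. In general it belongs to Lusztig's theory; see Abreu and Nigro~\cite{AN22} and Trinh~\cite{Tr26} for recent work on such traces. We claim no novelty for the next lemma, and prove it in the form we need.

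\begin{lemma}\label{lem:trace}
Let $W$ be a Weyl group and $Y=(1+T_{s_n})\cdots(1+T_{s_1})$. Then
\[ \eE_W(v^2)=\sum_\psi\tau_\psi(Y)\,\psi . \]
\end{lemma}

\begin{proof}
For $y\in\hH$, set $\tau^W(y)=\sum_\psi\tau_\psi(y)\psi=f\big(\sum_\chi\chi_v(y)\chi\big)$. We have $Y=\sum_JT_{c_J}$, where $c_J$ is the product of the $s_i$ with $i\in J$, in decreasing order. By Lemma~\ref{lem:procesi}, it suffices to show that
\begin{equation}\label{eq:cJ}
\tau^W(T_{c_J})=\sum_i(-1)^i\,v^{2(|J|-i)}\,\Ind_{W_J}^W\Lambda^iV_J .
\end{equation}

Suppose that $y$ lies in the Hecke algebra of $W_J$. Frobenius reciprocity gives $\sum_\chi\chi_v(y)\chi=\Ind_{W_J}^W\sum_\xi\xi_v(y)\xi$, where $\xi$ ranges over the irreducible characters of $W_J$. By (U4), $\tau^W(y)=\Ind_{W_J}^W\tau^{W_J}(y)$. We may therefore assume that $J=[n]$. Both sides of~\eqref{eq:cJ} are then multiplicative for direct products, so we may also assume that $W$ is irreducible.

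With $c=c_{[n]}$, statements (H3) and (U3) give
\[ \tau_\psi(T_c)=v^{2\kappa(\psi)/h}\sum_\chi f(\psi,\chi)\chi(c). \]
The sum equals $(-1)^i$ for $\psi=\Lambda^iV$ and vanishes for all other $\psi$. A reflection has trace $\binom ni(1-2i/n)$ on $\Lambda^iV$. Hence $\kappa(\Lambda^iV)=h(n-i)$, which proves~\eqref{eq:cJ}.
\end{proof}

A \emph{walk} is a sequence $\mathbf z=(z_0,z_1,\dots,z_n)$ in $W$, with $z_0\in\dD$, such that each $i\in[n]$ is of one of two kinds:
\begin{itemize}
\item a \emph{pause}: $s_iz_{i-1}<z_{i-1}$ and $z_i=z_{i-1}$;
\item a \emph{move}: $s_iz_{i-1}>z_{i-1}$, $s_iz_i<z_i$ and $\mu(z_{i-1},z_i)\ne0$.
\end{itemize}
Its weight $\mu(\mathbf z)$ is the product of the positive integers $\mu(z_{i-1},z_i)$ over all moves.

\begin{theorem}\label{thm:walks}
For every Weyl group $W$ and every irreducible character $\psi$ of $W$,
\[ \langle\gamma_{W,k},\psi\rangle=\sum_{\mathbf z}\ \mu(\mathbf z)\,
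\big\langle\pi_\psi,\,I\!H^{\ell(z_n)+a_\psi}(\overline X_{z_n})\big\rangle , \]
where $\mathbf z$ ranges over the walks with exactly $2k$ moves and $a(z_0)=a(z_n)=a_\psi$. In particular, $\gamma_{W,k}$ is non-virtual.
\end{theorem}

\begin{proof}
Write $m=a_\psi$ and $Z=\{z\in W:a(z)=m\}$. For $z\in Z$, let
\[ N(z)=\langle\pi_\psi,I\!H^{\ell(z)+m}(\overline X_z)\rangle\in\NN . \]
By (U2), the linear form $\sigma=\sum_\chi f(\psi,\chi)\chi_\infty$ on $\jJ$ vanishes on $j_z$ for $z\notin Z$. By (H2), $\tau_\psi=\sigma\circ\phi$. Thus, for all $y\in\hH$,
\begin{equation}\label{eq:sigma}
\tau_\psi(y)=\sum_{d\in\dD\cap Z}\ \sum_{z\in Z}\big([b_z]\,yb_d\big)\,\sigma(j_z).
\end{equation}

We first determine the constants $\sigma(j_x)$ for $x\in Z$, as in \cite[1.5]{Lu15}. Put $y=b_x$ in~\eqref{eq:sigma} and extract the coefficient of $v^m$. On the right we get $\sigma(j_x\sum_{d\in\dD\cap Z}j_d)=\sigma(j_x)$, because $\sum_{d\in\dD\cap Z}j_d$ is the identity of $\jJ_m$. The left-hand side is given by (U1), and so
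\[ \sigma(j_x)=(-1)^{\ell(x)+m}N(x). \]

Next put $y=Y$ in~\eqref{eq:sigma}, and compute $Yb_d$ by applying the factors $1+T_{s_i}=vb_{s_i}$ in turn. By (H1),
\[ Yb_d=\sum_{\mathbf z:\ z_0=d}\mu(\mathbf z)\
v^{r(\mathbf z)}(1+v^2)^{n-r(\mathbf z)}\,b_{z_n}, \]
where $r(\mathbf z)$ is the number of moves. Every move changes the parity of the length, and $\ell(d)\equiv m\pmod2$ for $d\in\dD\cap Z$. Hence $\ell(z_n)+m\equiv r(\mathbf z)\pmod2$, and
\[ \tau_\psi(Y)=\sum_{\mathbf z:\ z_0,z_n\in Z}\mu(\mathbf z)\,N(z_n)\,
(-v)^{r(\mathbf z)}(1+v^2)^{n-r(\mathbf z)} . \]
By Lemma~\ref{lem:trace}, the left-hand side equals $\langle\eE_W(v^2),\psi\rangle$, which is an even polynomial in $v$. Taking even parts removes the walks with an odd number of moves. Setting $t=v^2$ and comparing with~\eqref{eq:gal} completes the proof.
\end{proof}

\begin{example}
Let $W=\mathfrak S_3$ and $\psi=V$. Then $Z=\{s_1,s_2,s_1s_2,s_2s_1\}$ and $\dD\cap Z=\{s_1,s_2\}$. The only walk with two moves and both ends in $Z$ is $(s_2,s_1s_2,s_2)$, and it contributes one. This agrees with $\eE_W(t)=(1+t)^2+Vt$. \qed
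\end{example}

Among the noncrystallographic groups, one coefficient needs a separate argument.

\begin{lemma}\label{lem:H4}
If $W$ has type $H_4$, then $\gamma_{W,2}$ is non-virtual.
\end{lemma}

\begin{proof}
Number the generators so that $s_1s_2$, $s_2s_3$ and $s_3s_4$ have orders $5$, $3$ and $3$. Set $\lambda_J=\Ind_{W_J}^W\sum_i\Lambda^iV_J$. This is the regular character $\reg_W$ whenever the generators of $W_J$ commute. Lemma~\ref{lem:procesi} gives
\[ \gamma_{W,2}=\eE_W(-1)=\sum_{J\subseteq[4]}(-1)^{|J|}\lambda_J . \]
For $|J'|=3$, symmetry forces $\eE_{W_{J'}}(-1)=0$, so $\sum_{J\subseteq J'}(-1)^{|J|}\lambda_J=0$. Summing over the four sets $J'$ gives $\sum_{|J|=3}\lambda_J=2\sum_{|J|=2}\lambda_J-8\reg_W$. Three pairs of generators commute, and $W_{\{2,3\}}$ is conjugate to $W_{\{3,4\}}$. Therefore
\[ \gamma_{W,2}=\lambda_{[4]}+5\reg_W-\sum_{|J|=2}\lambda_J
=\lambda_{[4]}+2\reg_W-\lambda_{\{1,2\}}-2\lambda_{\{2,3\}} . \]

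If $W_J$ is dihedral of order $2m$, then $\sum_i\Lambda^iV_J$ is induced from the character $1+\zeta_m$ of the rotation subgroup $C_m$, where $\zeta_m$ is a constituent of $V_J|_{C_m}$. Let $K$ be the rotation subgroup of $W_{\{1,2,3\}}$, an alternating group of degree five. Then
\begin{equation}\label{eq:H4}
\gamma_{W,2}=\sum_{i=0}^4\Lambda^iV+\Ind_K^W\eta,
\end{equation}
where $\eta=2\reg_K-\Ind_{C_5}^K(1+\zeta_5)-2\Ind_{C_3}^K(1+\zeta_3)$. Index the irreducible characters of $K$ by their degrees, with $\chi_3$ afforded by $V_{\{1,2,3\}}$. Frobenius reciprocity gives the following multiplicities:
\[ \begin{array}{c|ccccc}
 &\chi_1&\chi_3&\chi_3'&\chi_4&\chi_5\\ \hline
\Ind_{C_5}^K(1+\zeta_5)&1&2&1&1&2\\
\Ind_{C_3}^K(1+\zeta_3)&1&2&2&3&3\\
\eta&-1&0&1&1&2
\end{array} \]

Let $\Gamma$ be the binary icosahedral group of unit quaternions, whose elements are the vertices of the $600$-cell. The rotation subgroup $W^+$ of $W$ is $(\Gamma\times\Gamma)/\{\pm(1,1)\}$, acting by $x\mapsto g_1xg_2^{-1}$; see \cite[Chapter~4]{CS03}. Up to conjugacy, $K$ is the stabilizer in $W^+$ of the vertex $1$, that is, the image of the diagonal. An irreducible character of $W^+$ is an outer product of irreducible characters $\xi,\xi'$ of $\Gamma$, and it restricts to $K$ as $\xi\xi'$.

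Suppose that $\langle\xi\xi',\eta\rangle<0$. The table shows that $\xi'=\bar\xi$, that the inner product is $-1$, and that $\xi\bar\xi=\chi_1+r\chi_3$ for some $r\in\NN$. Evaluation at an involution of $K$ gives $1-r\ge0$. If $r=0$, then $\xi$ is linear and hence trivial, since $\Gamma$ is perfect. If $r=1$, then $\xi$ is the defining character of degree two, because the other irreducible character of that degree yields $\chi_1+\chi_3'$. So the given character of $W^+$ is either trivial or the restriction of $V$.

It follows that only $\Lambda^0V$, $\Lambda^4V$, $V$ and $V\otimes\Lambda^4V=\Lambda^3V$ can have negative multiplicity in $\Ind_K^W\eta$. They restrict irreducibly to $W^+$, so each has multiplicity $-1$. These terms are canceled by the first sum in~\eqref{eq:H4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
By~\eqref{eq:procesi}, $\eE_W(t)$ is multiplicative for direct products, so we may assume that $W$ is irreducible. Theorem~\ref{thm:walks} covers the Weyl groups, which leaves the dihedral groups, $H_3$ and $H_4$. The character $\gamma_{W,0}$ is trivial. The coefficient of $t$ in $\eE_W(t)$ is the quotient by $V$ of the permutation representation on the vertices of $\Delta$. There are $n$ orbits of vertices and $V$ has no nonzero invariants, so this quotient contains the trivial representation $n$ times. Removing these copies leaves $\gamma_{W,1}$, which is therefore non-virtual. The only remaining coefficient is that of Lemma~\ref{lem:H4}.
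\end{proof}

\section{The coefficients in type $B$}
\label{sec:B}

This section turns the product formula of \cite[Section~6]{Ath20} into a tableau rule. As in that paper, the irreducible representation of the hyperoctahedral group indexed by a bipartition $(\lambda,\nu)$ has characteristic $s_\lambda(\mathbf x)s_\nu(\mathbf y)$, and $((n),\varnothing)$ indexes the trivial one.

Let $\pP=(\pP^+,\pP^-)$ be a standard Young bitableau of size $n$. An index $i<n$ is an \emph{ascent} if $i\in\pP^-$ and $i+1\in\pP^+$, or if both entries lie in the same part and $i+1$ is not in a lower row than $i$. The index $n$ is an ascent if $n\in\pP^-$. Let $m(\pP)$ be the largest entry of $\pP^+$, or zero if this part is empty.

\begin{proposition}
For $W$ of type $B_n$, the multiplicity of $(\lambda,\nu)$ in $\gamma_{W,k}$ equals the number of standard Young bitableaux $\pP$ of conjugate shape $(\lambda',\nu')$ whose ascent set is stable, has $k$ elements and does not contain $m(\pP)+1$.
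\end{proposition}

\begin{proof}
By \cite[proof of Proposition~6.1]{Ath20}, the characteristic of $\gamma_{W,k}$ becomes
\[ \sum_{m+l=n}\ \sum_{i+j=k}\gamma^+_{m,i}(\mathbf x,\mathbf y)\ \xi_{l,j-1}(\mathbf y) \]
after all shapes are conjugated. The factors are described in \cite[Corollaries~4.1 and~4.7]{Ath20}. The Schur coefficients of $\gamma^+_{m,i}$ count the bitableaux $\pP_0$ of size $m$ whose ascent set is a stable $i$-element subset of $[m-1]$. In particular, $m\in\pP_0^+$ unless $m=0$. For $l\ge2$, the function $\xi_{l,j-1}$ is the sum of the ribbon Schur functions of degree $l$ with descent set $[l-1]\sm C$, where $C$ ranges over the stable $(j-1)$-element subsets of $[2,l-2]$. For $l\le1$ it is zero, except that $\xi_{0,-1}=1$.

The coefficient of a Schur function $s_\theta$ in the product of $s_{\theta_0}$ with a ribbon Schur function is the number of standard tableaux of skew shape $\theta/\theta_0$ having the descent set of the ribbon~\cite{Ge84}. The required multiplicity therefore counts the bitableaux $\pP$ of shape $(\lambda',\nu')$ obtained from some $\pP_0$ by adding $m+1,\dots,n$ to the negative part, with ascents prescribed by some $C$.

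Each such $\pP$ arises once, because $m=m(\pP)$. Its ascents are those of $\pP_0$ together with, if $l\ge2$, the elements of $(m+C)\cup\{n\}$. The conditions on $\pP_0$ and $C$, and the exclusion of $l=1$, say precisely that this set is stable, has $k$ elements and avoids $m+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN22} A.~Abreu and A.~Nigro, \emph{A geometric approach to characters of Hecke algebras}, arXiv:2205.14835.
\bibitem{Ath18} C.~A.~Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. \textbf{77} (2018), Article B77i.
\bibitem{Ath20} C.~A.~Athanasiadis, \emph{Some applications of Rees products of posets to equivariant gamma-positivity}, Algebr. Comb. \textbf{3} (2020), 281--300; arXiv:1707.08297.
\bibitem{BG81} K.~Baclawski and A.~M.~Garsia, \emph{Combinatorial decompositions of a class of rings}, Adv. Math. \textbf{39} (1981), 155--184.
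\bibitem{BW05} A.~Bj\"orner and V.~Welker, \emph{Segre and Rees products of posets, with ring-theoretic applications}, J. Pure Appl. Algebra \textbf{198} (2005), 43--55.
\bibitem{CFH26} G.~Caiolo, L.~Ferroni and E.~Hoster, \emph{Dual Chow polynomials of matroids and posets}, arXiv:2605.28474.
\bibitem{CS03} J.~H.~Conway and D.~A.~Smith, \emph{On Quaternions and Octonions}, A K Peters, 2003.
\bibitem{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.
\bibitem{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem{Ge84} I.~M.~Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.
\bibitem{Ha93} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.
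\bibitem{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.
\bibitem{KL80} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.
\bibitem{LS24} Y.~Li and S.~Sundaram, \emph{Homology of Segre powers of Boolean and subspace lattices}, arXiv:2408.08421.
\bibitem{Li24} H.-C.~Liao, \emph{Equivariant gamma-positivity of matroid Chow rings}, arXiv:2408.00745.
\bibitem{LSW12} S.~Linusson, J.~Shareshian and M.~L.~Wachs, \emph{Rees products and lexicographic shellability}, J. Comb. \textbf{3} (2012), 243--276.
\bibitem{Lu76} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.
\bibitem{Lu84} G.~Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Ann. of Math. Studies 107, Princeton University Press, 1984.
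\bibitem{Lu87} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra \textbf{109} (1987), 536--548.
\bibitem{Lu03} G.~Lusztig, \emph{Hecke Algebras with Unequal Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.
\bibitem{Lu15} G.~Lusztig, \emph{Unipotent representations as a categorical centre}, Represent. Theory \textbf{19} (2015), 211--235; arXiv:1401.2889.
\bibitem{Mi16} J.~Michel, \emph{Deligne--Lusztig theoretic derivation for Weyl groups of the number of reflection factorizations of a Coxeter element}, Proc. Amer. Math. Soc. \textbf{144} (2016), 937--941.
\bibitem{Mi22} J.~Michel, \emph{Tower equivalence and Lusztig's truncated Fourier transform}, arXiv:2207.08462.
\bibitem{Pro90} C.~Procesi, \emph{The toric variety associated to Weyl chambers}, in: Mots, Herm\`es, Paris, 1990, 153--161.
\bibitem{SW09} J.~Shareshian and M.~L.~Wachs, \emph{Poset homology of Rees products, and $q$-Eulerian polynomials}, Electron. J. Combin. \textbf{16}(2) (2009), R20.
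\bibitem{SW20} J.~Shareshian and M.~L.~Wachs, \emph{Gamma-positivity of variations of Eulerian polynomials}, J. Comb. \textbf{11} (2020), 1--33.
\bibitem{Sta82} R.~P.~Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A \textbf{32} (1982), 132--161.
\bibitem{StaCCA} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.
\bibitem{Ste94} J.~R.~Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), 244--301.
\bibitem{Ste08} J.~R.~Stembridge, \emph{Coxeter cones and their $h$-vectors}, Adv. Math. \textbf{217} (2008), 1935--1961.
\bibitem{Tr26} M.-T.~Q.~Trinh, \emph{Haiman's conjecture and Springer's representations}, arXiv:2605.20131.
\end{thebibliography}

\end{document}
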